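\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\av}{\mathrm{Av}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}}
\newenvironment{proof}{\noindent{\bf Proof}: }{\qed\medskip}

\title{A Short Proof of the Criterion for\\ Polynomial Growth of Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of permutations defined by forbidden patterns is known to have polynomial growth exactly when each of ten particular classes contributes a forbidden pattern. A short, finite proof of this criterion is given, using only the pigeonhole principle and the Erd\H{o}s--Szekeres theorem. The proof also shows that the degree of growth is at most $8k^4$ when the ten patterns have length at most $k$.
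\end{abstract}

\section{Introduction}

A permutation $\pi$ \emph{involves} a permutation $\sigma$ if some subsequence of $\pi$ has its terms in the same relative order as $\sigma$, and otherwise it \emph{avoids} $\sigma$. Thus $31524$ involves $231$, as the subsequence $352$ shows, but it avoids $321$. A \emph{pattern class} is a set of the form $\av(\Pi)$, consisting of the permutations that avoid all members of a set $\Pi$. Write $c_n(\Pi)$ for the number of its permutations of length $n$. The class has \emph{polynomial growth} if $c_n(\Pi)\leq An^d$ for some constants $A,d$ and all $n\geq1$.

Kaiser and Klazar \cite{KK} showed that the sequence $c_n(\Pi)$ is either eventually polynomial or grows at least as fast as the Fibonacci numbers. Their work contains implicitly a test on $\Pi$ that distinguishes the two cases. Huczynska and Vatter \cite{HV} made the test explicit, and Albert, Atkinson and Brignall \cite{AAB} proved it again in the form stated below as Theorem~\ref{main}. Balogh, Bollob\'as and Morris \cite{BBM} extended the dichotomy to ordered graphs.

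The proofs in \cite{HV} and \cite{AAB} both begin with a structure theorem that divides every permutation of the class into boundedly many monotone regions. These regions are then subdivided. In \cite{HV} the structure theorem is the characterisation of griddable classes, proved by an induction that starts from the basis of the skew-merged permutations. Vatter \cite{Small,EH} later derived such griddings from theorems on slicing rectangles by lines. In \cite{AAB} K\"onig's lemma and the infinite Ramsey theorem are used to bound the number of monotone segments, in the class and in its inverse.

We shall see that this first stage can be left out. Mark the places where adjacent terms of a permutation fail to have consecutive values, and apply the Erd\H{o}s--Szekeres theorem \emph{to the marked points}. If there are many of them, this leads at once to a single monotone rectangle containing many of them, and one such rectangle is enough for a contradiction. That shortcut is the contribution of this note. The way we reach the contradiction, by looking along the four sides of a monotone rectangle, is due to Huczynska and Vatter \cite[Propositions 3.2 and 3.3]{HV}. A related count of the points that separate a monotone subsequence appears in \cite[Section 4.1]{AAB}, for classes with two restrictions.

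Section~\ref{criterion} contains the whole proof. Section~\ref{degree} draws from it a bound on the degree.

We identify a permutation $\pi$ with its set of points $(i,\pi(i))$, of which there is one in each row and one in each column. A set of points is increasing, decreasing or monotone if its values are so when read from left to right. Rectangles are closed and have sides parallel to the axes. The only result we quote is the Erd\H{o}s--Szekeres theorem \cite{ES}: among more than $(r-1)(s-1)$ points of a permutation there are $r$ that increase or $s$ that decrease.\footnote{Seidenberg's proof \cite{Sei}: label each point by the lengths of the longest increasing and longest decreasing sequences that end there. No two labels are equal.} In particular, any $m^2$ points include $m$ that are monotone.

\section{The criterion for polynomial growth}\label{criterion}

Let the signs $+$ and $-$ stand for increasing and decreasing. For signs $e,f$, the class $W_{ef}$ consists of the permutations that a vertical line cuts into a monotone left part of direction $e$ and a monotone right part of direction $f$. Either part may be empty. The class $W_{ef}^{-1}$ of their inverses is described in the same way by a horizontal line, a lower part and an upper part. The class $L_2$ consists of the permutations made of layers of the form $1$ or $21$, each layer lying above and to the right of the one before. The reversals of these form $L_2^R$.

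\begin{theorem}\label{main}
The class $\av(\Pi)$ has polynomial growth if and only if $\Pi$ meets each of the ten classes
\[
W_{++},\ W_{+-},\ W_{-+},\ W_{--},\
W_{++}^{-1},\ W_{+-}^{-1},\ W_{-+}^{-1},\ W_{--}^{-1},\
L_2,\ L_2^R.
\]
\end{theorem}

For $k\geq1$, call a permutation \emph{$k$-restricted} if, in each of the ten classes, there is a member of length at most $k$ that it avoids. Taking inverses permutes the ten classes, and so does turning permutations upside down. Both operations therefore preserve this property. We first record two configurations that it excludes.

\begin{lemma}\label{excluded}
Let $\pi$ be $k$-restricted.
\begin{enumerate}
\item[(a)] Among any $k$ rectangles, each strictly above and to the right of the one before, there is one in which the points of $\pi$ are increasing.
\item[(b)] No horizontal line separates two monotone sets $P,Q$, each of $k$ points of $\pi$, such that every point of $P$ has a point of $Q$ in the next column. The same holds for a vertical line and the next row.
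\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, a decreasing pair from each rectangle gives the pattern $2143\cdots(2k)(2k-1)$. This involves every member of $L_2$ of length at most $k$.

If (b) fails for a horizontal line, then $P\cup Q$ consists of $k$ pairs, one after another from left to right, each with one point on either side of the line. Let the lower set have direction $e$ and the upper set direction $f$. Then $\pi$ involves every $\sigma\in W_{ef}^{-1}$ of length at most $k$: from the $j$th pair take the lower or the upper point, according as $\sigma(j)$ is in the lower or the upper part of $\sigma$. The vertical case follows by taking inverses.
\end{proof}

A point $(i,\pi(i))$ is a \emph{break} of $\pi$ if it is the last point or if $|\pi(i+1)-\pi(i)|\neq1$.

\begin{proposition}\label{breaks}
A $k$-restricted permutation $\pi$ has no monotone sequence of $4k^3$ breaks. Hence, by the Erd\H{o}s--Szekeres theorem, it has fewer than $16k^6$ breaks.
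\end{proposition}

\begin{proof}
Suppose that there is such a sequence. Turning $\pi$ upside down preserves breaks, so we may take it to be increasing. Divide it into $k$ consecutive groups of $4k^2$ breaks, and enclose each group in the smallest possible rectangle. By Lemma~\ref{excluded}(a), the points of $\pi$ in one of these rectangles, $R$ say, are increasing.

Let $p=(x,y)$ be any of the first $4k^2-1$ breaks of this group. Column $x+1$ and row $y+1$ both pass through $R$. If the point of $\pi$ in that column and the point of $\pi$ in that row both lay in $R$, then each would be the successor of $p$ among the increasing points of $R$. They would thus coincide at $(x+1,y+1)$, and $p$ would not be a break. So we may choose one of them that lies outside $R$, and call it the \emph{partner} of $p$. It lies either in the next column, directly above or below $R$, or in the next row, directly to the left or right of $R$.

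At least $k^2$ of the $4k^2-1$ breaks have their partners on the same one of these four sides. Those partners are distinct, since they occupy different columns or different rows. By the Erd\H{o}s--Szekeres theorem, $k$ of them form a monotone set $Q$. The corresponding breaks form an increasing set $P$, and a line just outside that side of $R$ separates $P$ from $Q$. This contradicts Lemma~\ref{excluded}(b).
\end{proof}

Theorem~\ref{main} now follows by counting.

\medskip
\begin{proof}
Suppose that $\Pi$ meets all ten classes. Choose a member of $\Pi$ in each, and let $k\geq1$ bound their lengths. Every $\pi\in\av(\Pi)$ is then $k$-restricted, so cutting it after each break gives fewer than $M=16k^6$ segments. Within a segment the terms are distinct and adjacent terms differ by $1$. Each segment is therefore of the form $a,a+1,\ldots,b$ or $a,a-1,\ldots,b$, and is determined by the pair $(a,b)$. Hence $c_n(\Pi)\leq Mn^{2M}$.

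Conversely, suppose that $\Pi$ misses one of the ten classes. That class contains every permutation involved in one of its members, so it lies in $\av(\Pi)$. It remains to see that none of the ten has polynomial growth. Both $L_2$ and $L_2^R$ are counted by the compositions of $n$ into parts $1$ and $2$, that is, by the Fibonacci numbers. In $W_{ef}$ any subset of $\{1,\ldots,n\}$ can be the set of values of the left part, and a given permutation arises from at most $n+1$ subsets, one for each position of the cut. So $W_{ef}$ and $W_{ef}^{-1}$ each have at least $2^n/(n+1)$ members of length $n$.
\end{proof}

\section{A degree bound}\label{degree}

The exponent obtained above can be reduced, because few of the segments can have more than one point.

\begin{corollary}\label{bound}
If $\Pi$ contains a permutation of length at most $k$ from each of the ten classes, then $c_n(\Pi)\leq A_k\,n^{8k^4}$, where $A_k$ depends only on $k$.
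\end{corollary}

\begin{proof}
Cut $\pi\in\av(\Pi)$ into segments as before, and call a segment \emph{long} if it has at least two points. Each segment occupies consecutive positions and consecutive values, so the segments are arranged in the same pattern as the breaks that end them. The breaks of the long decreasing segments contain no increasing sequence of length $k$, by Lemma~\ref{excluded}(a), and no decreasing sequence of length $4k^3$, by Proposition~\ref{breaks}. By the Erd\H{o}s--Szekeres theorem there are fewer than $4k^4$ such segments. Turning $\pi$ upside down gives the same bound for the long increasing segments.

Now $\pi$ is determined by the pattern of its breaks, the type of each segment (single point, long increasing or long decreasing), and the lengths of the long segments. By Proposition~\ref{breaks} the number of choices for the pattern and the types is bounded in terms of $k$. The lengths can be chosen in at most $n^{8k^4}$ ways.
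\end{proof}

\section{Discussion and an open problem}

We have bounded the number of breaks directly, without first placing the class in a grid class. This proves the criterion, and it also recovers the structural conclusion of \cite{HV,AAB}: the permutations in a class of polynomial growth consist of boundedly many monotone segments of consecutive values.

Let $d(k)$ be the largest degree of growth of a class that satisfies the hypothesis of Corollary~\ref{bound}. Albert, Atkinson and Brignall \cite[Section 4.1]{AAB} give classes with two restrictions of lengths $r,s\geq3$ whose degree is at least $(r-1)(s-2)-1$. So for $k\geq3$,
\[
(k-1)(k-2)-1\leq d(k)\leq 8k^4.
\]
We do not know the true order of $d(k)$.

\end{document}
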